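\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\NC}{\mathcal{N}_{\mathcal{C}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\st}{star}

\title[Automorphisms of graph products: short proofs]{Short proofs of separability properties of automorphisms of graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph products, pointwise inner endomorphisms, outer automorphisms, residual finiteness, Bass--Serre trees, wreath products.}
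\subjclass[2020]{20E06, 20E08, 20E18, 20E26, 20E36, 20F28}

\begin{document}

\begin{abstract}
Ferov proved that pointwise inner endomorphisms of a graph product are inner whenever the graph has a finite coneless set of vertices. He used this to show that a graph product of finitely generated residually finite groups, over a finite graph without central vertices, has a residually finite outer automorphism group. We give short, mutually independent proofs of both theorems. The first compares two translation lengths in a Bass--Serre tree and needs no theory of reduced words in graph products. The second uses one homomorphism to a finite wreath product to show that the group is its own normaliser in its profinite completion, and needs no conjugacy separability. It also covers central vertices and residually $p$-finite groups.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

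\section{Introduction and motivation}

\subsection{Motivation}
A group is \emph{residually finite} (RF) if its normal subgroups of finite index intersect trivially. For a finitely generated group $G$ this property passes to $\Aut(G)$, by a theorem of Baumslag \cite{baumslag}, but it need not pass to $\Out(G)$ \cite{bumagin}. Ferov \cite{ferov} showed that it does pass to $\Out(G)$ for a large class of graph products. The purpose of this note is to give simpler proofs of his main theorems.

\subsection{Grossman's criterion}
An endomorphism of $G$ is \emph{pointwise inner} if it maps each element to a conjugate of that element. The group has \emph{property (A)} if all its pointwise inner automorphisms are inner. Grossman \cite{grossman} showed that $\Out(G)$ is RF when $G$ is finitely generated, conjugacy separable and has property (A). Minasyan \cite{minasyan} verified these conditions for right angled Artin groups. Charney and Vogtmann \cite{cv} reached the same conclusion about $\Out(G)$ by other means, and Toinet \cite{toinet} obtained a $p$-version. Free products were treated by Minasyan and Osin \cite{mo}. The argument of \cite{ferov} is a refinement of Grossman's.

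\subsection{Statement of results}
Let $\Gamma$ be a simplicial graph with vertex set $V$, possibly infinite, and let $\mathcal{G}=\{G_v\mid v\in V\}$ be a family of groups. \emph{These vertex groups are non-trivial throughout.} The \emph{graph product} $\Gamma\mathcal{G}$ is obtained from their free product by making $G_u$ commute with $G_v$ for each edge $\{u,v\}$. Write $\lk(v)$ for the set of neighbours of $v$, and put
\[
\st(v)=\lk(v)\cup\{v\},\qquad \st(U)=\bigcap_{u\in U}\st(u)\quad\text{for }U\subseteq V.
\]
The set $U$ is \emph{coneless} if $\st(U)=\emptyset$. The vertices in $\st(V)$ are called \emph{central}.

In Section \ref{sec:pi} we prove the main theorem of \cite{ferov} and its corollary.

\begin{theorem}[{\cite[Theorem 1.1]{ferov}}]\label{thm:A}
If $V$ has a finite coneless subset, then each pointwise inner endomorphism of $\Gamma\mathcal{G}$ is an inner automorphism. In particular, $\Gamma\mathcal{G}$ has property (A).
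\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{ferov}}]\label{cor:A}
For finite $\Gamma$, the group $\Gamma\mathcal{G}$ has property (A) exactly when $G_v$ has it for every central vertex $v$.
\end{corollary}

Let $\C$ be a class of finite groups closed under subgroups, quotients and extensions, such as all finite groups or all finite $p$-groups. Put $\NC(G)=\{K\unlhd G\mid G/K\in\C\}$. In Section \ref{sec:normaliser} we prove the following statement, which we have not found in the literature.

\begin{theorem}\label{thm:N}
If $V$ has a finite coneless subset and the vertex groups are residually-$\C$, then $\Gamma\mathcal{G}$ is its own normaliser in its pro-$\C$ completion.
\end{theorem}

Following \cite{ferov}, call a group $G$ \emph{$\C$-inner automorphism separable} ($\C$-IAS) if each non-inner automorphism of $G$ stays non-inner on $G/K$ for some characteristic $K\in\NC(G)$. We write IAS and $p$-IAS for the two classes just mentioned. In Section \ref{sec:ias} a compactness argument gives the separability results of \cite{ferov}.

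\begin{theorem}[{\cite[Proposition 6.2, Corollary 6.9]{ferov}}]\label{thm:IAS}
Suppose that $\Gamma$ is finite, that the vertex groups are finitely generated and residually-$\C$, and that $G_v$ is $\C$-IAS for every central vertex $v$. Then $\Gamma\mathcal{G}$ is $\C$-IAS.
\end{theorem}

Let $\Out_p(G)$ be the kernel of the action of $\Out(G)$ on $G/[G,G]G^p$, where $p$ is a prime.

\begin{corollary}[{\cite[Theorems 1.3, 1.6, Corollaries 1.4, 1.7]{ferov}}]\label{cor:out}
Let $G=\Gamma\mathcal{G}$, with $\Gamma$ finite and all vertex groups finitely generated.
\begin{enumerate}
\item If the vertex groups are RF, and those at central vertices are IAS, then $G$ is IAS and $\Out(G)$ is RF.
\item If the vertex groups are residually $p$-finite, and those at central vertices are $p$-IAS, then $G$ is $p$-IAS and $\Out_p(G)$ is a residually $p$-finite subgroup of finite index in $\Out(G)$.
\end{enumerate}
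\end{corollary}

\subsection{Comparison with earlier proofs}
Ferov's proof of Theorem \ref{thm:A} uses Green's normal form theorem \cite{green}, the theory of cyclically reduced elements and the conjugacy criterion developed in \cite{ferovcs}, and a description of the normalisers of vertex groups. For finite irreducible graphs one can instead use acylindrical hyperbolicity \cite{ams,motrees}. Related automorphisms, which send vertex groups to conjugates of vertex groups, are studied in \cite{gm,pr}.

We keep the plan, found in \cite[Section 6]{minasyan} and \cite[Section 5]{ferov}, of adjusting the endomorphism one vertex at a time so that conjugators are confined to an intersection of stars. Our Lemma \ref{lem:pair} is a sharper counterpart of \cite[Lemma 5.1]{ferov}: it names the new conjugator explicitly, as a retraction of the old one. It follows from two textbook facts about trees and free products, so none of the machinery above is needed. It also makes a single induction sufficient, where \cite{ferov} stabilises the vertex groups of the coneless set, then stabilises the remaining ones, and then shows that all are fixed pointwise. The trees we use are those of \cite{motrees}, and the systematic use of commuting retractions comes from \cite{minasyan}.

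For Theorem \ref{thm:IAS} we take a different route. The proof in \cite{ferov} needs $\C$-conjugacy separability of graph products of groups in $\C$, a main result of \cite{ferovcs}. It also needs a strengthening of Theorem \ref{thm:A}, a study of which pairs of conjugacy classes can be separated, and a separate theorem on direct products. We replace all of this by Lemma \ref{lem:wreath}, whose homomorphism is a variant of the Magnus embedding \cite{magnus}. The only result on graph products that we import there is that they preserve being residually-$\C$, which \cite{ferov} uses too.

\section{Properties of graph products of groups}\label{sec:prelim}

From now on $G=\Gamma\mathcal{G}$. We write $\sim$ for conjugacy in $G$, and $b^H=\{hbh^{-1}\mid h\in H\}$.

For $X\subseteq V$ let $G_X=\langle G_v\mid v\in X\rangle$, with $G_\emptyset=\{1\}$. Killing the vertex groups outside $X$ defines a retraction $\rho_X$ of $G$ onto $G_X$, and identifies $G_X$ with the graph product over the subgraph spanned by $X$. Checking on vertex groups gives
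\begin{equation}\label{eq:rho}
\rho_X\circ\rho_Y=\rho_{X\cap Y}.
\end{equation}

For each vertex $x$, a comparison of presentations gives
\[
G=G_{V\setminus\{x\}}\ast_{G_{\lk(x)}}G_{\st(x)},\qquad G_{\st(x)}=G_{\lk(x)}\times G_x .
\]
Let $T_x$ be the Bass--Serre tree of this amalgam \cite[I.4]{serre}. Let $o$ and $o'$ be the ends of its base edge, with stabilisers $G_{V\setminus\{x\}}$ and $G_{\st(x)}$ respectively. The neighbours of $o$ are the vertices $ho'$ with $h\in G_{V\setminus\{x\}}$.

If $v\notin\lk(x)$ and $b\in G_v\setminus\{1\}$, then $b$ fixes no edge of $T_x$. Indeed, $\rho_{\{v\}}$ kills every conjugate of $G_{\lk(x)}$ but does not kill $b$. Fixed sets are connected, so for such $b$
\begin{equation}\label{eq:fix}
\Fix(b)=\{o\}\ \text{ if } v\neq x,\qquad \Fix(b)=\{o'\}\ \text{ if } v=x .
\end{equation}

We use two classical facts. Recall that the translation length $\ell(g)=\min_t d(t,gt)$ of an automorphism of a tree is a conjugacy invariant.

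\begin{lemma}[{\cite[1.5]{cm}; see also \cite[I.6.5]{serre}}]\label{lem:length}
If two automorphisms $g,h$ of a tree each have a fixed point, then $\ell(gh)=2\,d(\Fix(g),\Fix(h))$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.2]{mks}}]\label{lem:free}
Let $a,a'\in A\setminus\{1\}$ and $b,b'\in B\setminus\{1\}$. If $ab$ and $a'b'$ are conjugate in the free product $A\ast B$, then $a=a'$ and $b=b'$.
\end{lemma}

\section{Pointwise inner endomorphisms of graph products}\label{sec:pi}

This section proves Theorem \ref{thm:A} and Corollary \ref{cor:A}.

\begin{lemma}\label{lem:pair}
Let $u,v\in V$, $a\in G_u\setminus\{1\}$, $b\in G_v$ and $w\in G$. If $a\cdot wbw^{-1}\sim ab$, then
\[
wbw^{-1}=\rho_{\st(u)}(w)\,b\,\rho_{\st(u)}(w)^{-1}.
\]
\end{lemma}

\begin{proof}
Assume $b\neq1$. Take $x\notin\st(u)$ and put $A=G_{V\setminus\{x\}}$ and $\rho=\rho_{V\setminus\{x\}}$. It suffices to show that $wbw^{-1}=\rho(w)b\rho(w)^{-1}$. For then $\rho(w)$ satisfies the hypothesis in place of $w$, and finitely many such deletions of a vertex turn $w$ into $\rho_{\st(u)}(w)$.

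In $T_x$ we have $\Fix(a)=\{o\}$ by \eqref{eq:fix}. Since $\ell(a\cdot wbw^{-1})=\ell(ab)$, Lemma \ref{lem:length} gives
\[
d\bigl(o,\Fix(wbw^{-1})\bigr)=d\bigl(o,\Fix(b)\bigr).
\]

If $v\neq x$, this distance is $0$. So $wbw^{-1}$ lies in $A$ and equals its image $\rho(w)b\rho(w)^{-1}$ under $\rho$.

If $v=x$, then $\Fix(b)=\{o'\}$, so $wo'$ is a neighbour of $o$. Hence $w\in AG_{\st(x)}=AG_x$, and $wbw^{-1}=\rho(w)b'\rho(w)^{-1}$ for some $b'\in G_x\setminus\{1\}$. Therefore $ab\sim\rho(w)^{-1}a\rho(w)\cdot b'$. Retract this relation onto $G_{\{u,x\}}=G_u\ast G_x$. As $\rho(w)\in A$ is sent into $G_u$, we find that $ab$ is conjugate in $G_u\ast G_x$ to $a'b'$ for some $a'\in G_u\setminus\{1\}$. By Lemma \ref{lem:free}, $b'=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\phi$ be a pointwise inner endomorphism. Say that $S\subseteq V$ \emph{carries} $\phi$ if $\phi(b)\in b^{G_S}$ for every element $b$ of every vertex group. Thus $V$ carries $\phi$.

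Suppose that $S$ carries $\phi$, and let $u\in V$ and $a\in G_u\setminus\{1\}$. After composing $\phi$ with conjugation by an element of $G_S$, we have $\phi(a)=a$, and $S$ still carries $\phi$. For $b$ in a vertex group write $\phi(b)=wbw^{-1}$ with $w\in G_S$. Then $a\cdot wbw^{-1}=\phi(ab)\sim ab$, so Lemma \ref{lem:pair} lets us replace $w$ by $\rho_{\st(u)}(w)\in G_{S\cap\st(u)}$. Hence $S\cap\st(u)$ carries $\phi$.

Do this for each vertex $u$ of a finite coneless set in turn. Having composed $\phi$ with finitely many inner automorphisms, we obtain an endomorphism carried by $\emptyset$, which is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
Let $Z=\st(V)$, so that $G=G_{V\setminus Z}\times\prod_{v\in Z}G_v$. The subgraph spanned by $V\setminus Z$ has no central vertex, so $G_{V\setminus Z}$ has property (A) by Theorem \ref{thm:A}. A pointwise inner automorphism preserves every normal subgroup. Hence the pointwise inner automorphisms of $G$ are exactly the products of pointwise inner automorphisms of the factors, and such a product is inner if and only if each component is.
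\end{proof}

\section{Normalisers in pro-$\C$ completions}\label{sec:normaliser}

This section does not depend on Section \ref{sec:pi}. Assume that the vertex groups are residually-$\C$. Then $G$ is residually-$\C$: see \cite[Corollary 5.4, Theorem 5.6]{green} for finite groups and finite $p$-groups, and \cite[Section 4]{bf} in general. So $G$ is a dense subgroup of its pro-$\C$ completion $\widehat G=\varprojlim_{K\in\NC(G)}G/K$.

Endomorphisms of $G$, and homomorphisms from $G$ to groups in $\C$, extend uniquely and continuously to $\widehat G$ (see \cite[Section 3.2]{rz}). We keep the same names for the extensions. In particular \eqref{eq:rho} holds on $\widehat G$, and $\rho_X$ is a retraction of $\widehat G$ onto the closure $\overline{G_X}$.

\begin{lemma}\label{lem:wreath}
Let $u\in V$, $a\in G_u\setminus\{1\}$ and $c\in\widehat G$. If $cac^{-1}\in G$, then $c\in G\,\rho_{\st(u)}(c)$.
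\end{lemma}

\begin{proof}
Put $H=G_{\st(u)}$ and $\rho=\rho_{\st(u)}$. Write $g=cac^{-1}$ as any product $g_1\cdots g_n$ of elements of vertex groups, and let $t_i=g_1\cdots g_{i-1}$. It suffices to show that $c\in t_i\overline H$ for some $i$. For then $t_i^{-1}c$ is fixed by $\rho$, and so $c=t_i\rho(t_i)^{-1}\rho(c)$.

Suppose that $c$ lies in none of these finitely many closed sets. Then there is a continuous epimorphism $\pi\colon\widehat G\to Q\in\C$ with $\pi(a)\ne1$ and $\pi(c)\notin\pi(t_iH)$ for all $i$. Let $\Omega=Q/\pi(H)$, with base point $\omega_0=\pi(H)$, and form the permutational wreath product
\[
W=Q^{\Omega}\rtimes Q\in\C,\qquad (qfq^{-1})(\omega)=f(q^{-1}\omega)\quad (q\in Q,\ f\in Q^\Omega).
\]
For $b\in G_u$ let $\delta_b\in Q^\Omega$ take the value $\pi(b)$ at $\omega_0$ and the value $1$ elsewhere. Since $\pi(H)$ fixes $\omega_0$, it centralises every $\delta_b$. Hence the assignments
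\[
\theta(b)=\delta_b\,\pi(b)\quad(b\in G_u),\qquad \theta(b)=\pi(b)\quad(b\in G_v,\ v\neq u)
\]
respect the defining relations of $G$. They give a continuous homomorphism $\theta\colon\widehat G\to W$ of the form $\theta(y)=f_y\,\pi(y)$, with $f_y\in Q^\Omega$.

We evaluate $f_g$ at $\omega=\pi(c)\omega_0$ in two ways. From $g=g_1\cdots g_n$ we see that $f_g$ is trivial outside the points $\pi(t_i)\omega_0$. By the choice of $\pi$, none of these is $\omega$, so $f_g(\omega)=1$. On the other hand, $\pi(g)$ fixes $\omega$, so $\theta(g)=\theta(c)\theta(a)\theta(c)^{-1}$ gives
\[
f_g(\omega)=f_c(\omega)\,\delta_a(\omega_0)\,f_c\bigl(\pi(g)^{-1}\omega\bigr)^{-1}=f_c(\omega)\,\pi(a)\,f_c(\omega)^{-1}\neq1 .
\]
This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:N}
If $c\in\widehat G$ normalises $G$, then $c\in G\,\rho_{\st(U)}(c)$ for every finite $U\subseteq V$.
\end{proposition}

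\begin{proof}
Trivially $c\in G\rho_V(c)$. If $c\in G\rho_S(c)$, then $\rho_S(c)$ also normalises $G$. For any $u\in V$, Lemma \ref{lem:wreath} and \eqref{eq:rho} then give $\rho_S(c)\in G\rho_{S\cap\st(u)}(c)$, whence $c\in G\rho_{S\cap\st(u)}(c)$. Let $u$ run through $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Apply Proposition \ref{prop:N} to a finite coneless set $U$, for which $\rho_{\st(U)}(c)=1$.
\end{proof}

\section{Graph products of residually finite and residually-$p$ groups}\label{sec:ias}

\begin{proof}[Proof of Theorem \ref{thm:IAS}]
Suppose that $\phi\in\Aut(G)$ is inner on $G/K$ for every characteristic $K\in\NC(G)$. We must show that $\phi$ is inner.

As $G$ is finitely generated, each member of $\NC(G)$ has only finitely many images under $\Aut(G)$, and their intersection is a characteristic member of $\NC(G)$. So $\widehat G=\varprojlim G/K$, taken over characteristic $K\in\NC(G)$. The elements of the groups $G/K$ that induce $\phi$ by conjugation form an inverse system of non-empty finite sets. A point of its limit is an element $c\in\widehat G$ with
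\[
\phi(g)=cgc^{-1}\qquad\text{for all }g\in G.
\]
If there is no central vertex, then $c\in G$ by Theorem \ref{thm:N}, and we are done.

In general let $Z=\st(V)$. By Proposition \ref{prop:N}, after composing $\phi$ with an inner automorphism we may assume that $c\in\overline{G_Z}$. Then $\phi$ is the identity on $G_{V\setminus Z}$, which commutes with $G_Z$.

Let $v\in Z$ and $b\in G_v$. As $G_v$ is normal in $G$, the identity $yby^{-1}=\rho_{\{v\}}(yby^{-1})$ holds for all $y\in G$, hence for all $y\in\widehat G$. Taking $y=c^{\pm1}$ shows that $\phi$ restricts to an automorphism of $G_v$. For characteristic $L\in\NC(G_v)$, extend the map $G\to G_v\to G_v/L$ to $\widehat G$. Conjugation by the image of $c$ induces $\phi$ on $G_v/L$. Since $G_v$ is $\C$-IAS, $\phi$ acts on $G_v$ as conjugation by some $y_v\in G_v$. Thus $\phi$ is conjugation by $\prod_{v\in Z}y_v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:out}]
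Take $\C$ to be the class of finite groups in (1) and the class of finite $p$-groups in (2). By Theorem \ref{thm:IAS}, $G$ is $\C$-IAS. In other words, the homomorphisms $\Out(G)\to\Out(G/K)$, for characteristic $K\in\NC(G)$, separate points. This proves (1).

In (2) they map $\Out_p(G)$ into $\Out_p(G/K)$. The latter is a $p$-group, because the automorphisms of a finite $p$-group $P$ that act trivially on $P/[P,P]P^p$ form a $p$-group \cite[5.3.2, 5.3.3]{robinson}. Finally, $\Out_p(G)$ has finite index in $\Out(G)$ because $G/[G,G]G^p$ is finite.
\end{proof}

\section{An open question}
On the way to Theorem \ref{thm:IAS}, Ferov shows \cite[Lemma 6.8]{ferov} that, under the hypotheses of Theorem \ref{thm:N}, each non-inner automorphism moves some conjugacy class in a quotient belonging to $\C$. Our proofs bypass this intermediate statement and do not recover it.

\begin{question}
Can it also be proved by a direct construction of finite quotients, without appeal to conjugacy separability?
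\end{question}

\end{document}
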